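# The integral Chow ring of the stack of smooth plane curves of any degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal X_{n,d}$ be the stack of smooth hypersurfaces of degree $d$ in $\mathbb P^{n-1}$, in characteristic zero. For $n,d\ge 3$ its integral Chow ring was known only for plane cubics and plane quartics. We compute it for plane curves of every degree and for cubic surfaces. For all $n$ and $d$ we compute it after inverting $d-1$.

## 1. Introduction

The base field has characteristic $0$. Fix $n\ge2$ and $d\ge3$, and put $e=d-1$. Let $G=\mathrm{GL}_n\times\mathbb G_m$, and let $E$ and $L$ be the standard representations of the two factors. Let $U\subset \mathrm{Sym}^dE^\vee\otimes L$ be the open set of nonsingular forms. The stack of smooth hypersurfaces studied in [FV, DFV] is
$$\mathcal X_{n,d}=[U/G]=[\mathbb P(U)/\mathrm{GL}_n].$$
By excision,
$$A^*(\mathcal X_{n,d})=R/I,\qquad R=\mathbb Z[c_1,\dots,c_n,h],$$
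where $c_i=c_i(E)$ and $h=c_1(L)$. The problem is to determine the ideal $I$.

Put $F=E^\vee\otimes L$. For $1\le i\le n$ define
$$\beta_i=c_i(F)-e^ic_i=\sum_{j=0}^i(-1)^j\binom{n-j}{i-j}c_jh^{i-j}-e^ic_i,\qquad \alpha_i=e^{n-i}\beta_i .$$

### Previous results

Fulghesu and Vistoli [FV] showed that the $\alpha_i$ lie in $I$ and generate it rationally. To my knowledge, the integral ring was known in the following cases only.

* For quadrics [P, EF1] and for binary forms [V, EF2], the $\alpha_i$ generate $I$.
* For plane cubics, one more relation, of degree 2, is needed [FV].
* For plane quartics, one more relation, of degree 3, is needed (Di Lorenzo, Fulghesu and Vistoli [DFV]). This work is an input to Bishop's recent computation of the integral Chow rings of $\mathcal M_3$ and $\mathcal A_3$ [Bi].

For general $n$ and $d$, the existing results concern rational Chow rings and Picard groups [FV, DL, CUY]. The proofs for cubics and quartics treat the strata of singular curves one by one, which is not feasible in arbitrary degree.

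### New results

**Theorem A.** *For all $n\ge 2$ and $d\ge3$ we have $(\alpha_1,\dots,\alpha_n)\subset I\subset(\beta_1,\dots,\beta_n)$. Hence*
$$A^*(\mathcal X_{n,d})[1/e]=\mathbb Z[1/e][c_1,\dots,c_n,h]/(\beta_1,\dots,\beta_n).$$
*If $n\ge3$, the $\alpha_i$ generate $I$ locally at a prime $p$ if and only if $p\nmid d-1$.*

For $n=3$, define a virtual representation of $G$ and its Chern classes by
$$\mathcal K=\sum_{i=0}^3(-1)^i\,{\textstyle\bigwedge^i}F^\vee\otimes \mathrm{Sym}^{(3-i)e+1}E^\vee,\qquad \delta_r=c_r(\mathcal K)\in R .$$
When $d$ is invertible, let $\bar c_i$ be the $i$-th elementary symmetric function of the $x_j-h/d$, where the $x_j$ are the Chern roots of $E$.

**Theorem B.** *For every $d\ge3$,*
$$A^*(\mathcal X_{3,d})=\mathbb Z[c_1,c_2,c_3,h]\big/\big(\alpha_1,\ \alpha_2,\ \alpha_3,\ \delta_q : q>1\text{ a prime power dividing }d-1\big),$$
*and no $\delta_q$ can be omitted.*

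*More explicitly, let $p$ be a prime with $v=v_p(d-1)\ge1$. Let $s_m$ be the degree $m$ part of $(1+\bar c_1+\bar c_2)^{-1}$, and put $\theta=(\bar c_2+e\bar c_1^{\,2})\,s_{p-2}$. Then*
$$A^*(\mathcal X_{3,d})_{(p)}=\frac{\mathbb Z_{(p)}[h,\bar c_1,\bar c_2]}{\big(p^{2v}\bar c_1,\ \ p^v\bar c_2,\ \ p^{v-1}\theta,\ \ p^{v-2}\theta^p,\ \dots,\ \theta^{p^{v-1}}\big)} .$$

Let $\mathcal M_{n,d}=[\mathbb P(U)/\mathrm{PGL}_n]$. Thus $\mathcal M_{4,3}$ denotes the moduli stack of smooth cubic surfaces.

**Theorem C.** *With $\deg u_i=i$,*
$$A^*(\mathcal M_{4,3})\cong\mathbb Z[u_1,u_2,u_3,u_4]/(8u_1,\ 12u_2,\ 18u_3,\ 15u_4,\ 2u_1u_2,\ u_1u_3).$$
*The ring $A^*(\mathcal X_{4,3})$ is a polynomial ring over this ring in one variable of degree 1.*

Section 5 also gives $A^*(\mathcal M_{3,d})$ when $3\nmid d$. For $n\ge4$, the primes dividing $d-1$ are treated only for cubic surfaces.

### Method

We follow the strategy of Edidin and Fulghesu [EF1]: present the stack by an open subset of a representation, restrict to the maximal torus, and reduce to an identity between one-variable polynomials in the Chern roots. For nondegenerate quadrics their identity is $c(F)=c(E)$, and Theorem A is its analogue in degree $d$.

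The new ingredient replaces the stratification of the discriminant. Relations survive specialization, so a degeneration of the discriminant gives an upper bound for $I$. For Theorem A we specialize to a characteristic dividing $d-1$, where a linear slice of the discriminant becomes a determinant. For Theorem B we let the curve degenerate to the union of a line and a curve of degree $d-1$, and the problem becomes one about binary forms.

## 2. Preliminaries

We use equivariant Chow groups as in [EG]. If $\Omega$ is an invariant open subset of a representation of $H$, then $A_H^*\to A_H^*(\Omega)$ is surjective. Write $I_H(\Omega)$ for its kernel, and call its elements *relations*. Relations persist under field extension and pull back along equivariant maps. In particular, they restrict to zero in $A^*_{H'}$ whenever $H'\subset H$ fixes a point of $\Omega$.

Call $H$ *standard* if it is a product of general linear groups. Split tori are standard. If $T\subset H$ is the diagonal torus, then $A_T^*$ is free over $A_H^*$ with a basis containing $1$. So, with coefficients in any ring,
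$$\mathfrak aA_T^*\cap A_H^*=\mathfrak a\quad\text{for every ideal }\mathfrak a\subset A_H^*.\tag{1}$$

**Lemma 1.** *Over any field, let $\psi:H'\to H$ be a homomorphism of standard groups carrying the diagonal torus $T'$ into $T$. Then $I_{H'}(\Omega)=\psi^*(I_H(\Omega))A^*_{H'}$.*

*Proof.* For the inclusion $T\subset H$ this is the flag bundle theorem.

A homomorphism $T'\to T$ is the composite of its graph $T'\to T'\times T$ and a projection. For the projection, use $A^*_{T'\times T}(\Omega)=A^*_{T'}\otimes A_T^*(\Omega)$. For the graph, $[\Omega/T']\to[\Omega/(T'\times T)]$ is an iterated $\mathbb G_m$-bundle. Its effect on Chow rings is to kill the first Chern classes of the characters trivial on the graph, exactly as for a point.

In general, these two cases show that the two ideals have the same extension to $A^*_{T'}$. Now apply (1). ∎

**Lemma 2.** *Let $\mathcal O$ be a discrete valuation ring with fraction field $K$ and residue field $\kappa$. Let $H$ be a standard group over $\mathcal O$, and let $\mathcal U$ be an invariant open subscheme of a representation over $\mathcal O$. Identify the rings $A_H^*$ over $K$ and $\kappa$ by Chern classes. Then $I_H(\mathcal U_K)\subset I_H(\mathcal U_\kappa)$.*

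*Proof.* In a given degree, both equivariant Chow groups are Chow groups of the fibres of a single smooth $\mathcal O$-scheme. This is the usual mixed space, an open subscheme of a vector bundle over a product of Grassmannians. The specialization homomorphism [F, §20.3] is a ring homomorphism that preserves Chern classes of vector bundles on this scheme. ∎

**Lemma 3.** *Let $p\nmid d$, and put $I^0=I_{\mathrm{GL}_n}(U)_{(p)}\subset\mathbb Z_{(p)}[c_1,\dots,c_n]$. Then $I_{(p)}$ is generated by the elements $\gamma(\bar c_1,\dots,\bar c_n)$ with $\gamma\in I^0$. Homogeneous elements of $I$ generate $I_{(p)}$ provided their values at $h=0$ generate $I^0$.*

*Proof.* Pull the action back along $\psi:G\to G$, $(g,z)\mapsto(zg,z^d)$. The second factor now acts trivially, so Lemma 1 gives $\psi^*(I)R=I_{\mathrm{GL}_n}(U)R$. We have $\psi^*x_i=x_i+h$ and $\psi^*h=dh$. Thus $\psi^*$ is an automorphism of $R_{(p)}$ taking $\bar c_i$ to $c_i$. This proves the first claim.

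It follows that $I_{(p)}/hI_{(p)}=I^0$. The graded Nakayama lemma gives the second claim. ∎

## 3. Proof of Theorem A

**The lower bound** is due to [FV], and we recall the argument. On $\mathbb P(E)\times U$, the gradient is a nowhere vanishing section of $F\otimes\mathcal O(e)$. With $t=c_1(\mathcal O(1))$, this gives $\sum_i c_i(F)(et)^{n-i}=0$. Subtracting $e^n\sum_i c_it^{n-i}=0$ leaves $\sum_{i\ge1}\alpha_it^{n-i}=0$. By the projective bundle theorem, every $\alpha_i$ lies in $I$.

**The upper bound.** Let $\gamma\in I$ be homogeneous. It is already a relation over some finitely generated subfield $K$ of the base field. Choose a prime $\ell\mid e$. The $\ell$-adic valuation extends to a discrete valuation of $K$: take the Gauss extension to a purely transcendental subfield, and then extend it to the finite extension $K$. Let $\mathcal O$ be the valuation ring and $\kappa$ its residue field.

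Let $\mathcal U$ be the $\mathcal O$-scheme of forms whose partial derivatives have no common projective zero. By Lemma 2, $\gamma\in I_G(\mathcal U_\kappa)$. Over $\kappa$, consider the linear map
$$(a_{ij})\longmapsto f=\sum_{i,j}a_{ij}X_iX_j^{\,e}.$$
Since $e=0$ in $\kappa$, we have $\partial f/\partial X_i=\sum_ja_{ij}X_j^e$. So invertible matrices are sent into $\mathcal U_\kappa$.

The map is equivariant for the diagonal torus $T\subset G$ if the $(i,j)$ entry is given weight $(h-x_i)-ex_j$. Hence $\gamma\in I_T(\mathrm{GL}_n)$ for this action.

This action is pulled back from the action $(s,s')\cdot a=sas'^{-1}$ of $T_n\times T_n$, where $T_n\subset \mathrm{GL}_n$ is the diagonal torus. Since $\mathrm{GL}_n/T_n$ is an affine bundle over the flag variety,
$$A^*_{T_n\times T_n}(\mathrm{GL}_n)=\mathbb Z[y_1,\dots,y_n,z_1,\dots,z_n]/\big(\sigma_i(y)-\sigma_i(z)\big)_{1\le i\le n},$$
where the $\sigma_i$ are the elementary symmetric functions. Substituting $y_i=h-x_i$ and $z_j=ex_j$ turns these relations into the $\beta_i$. Lemma 1 gives $\gamma\in(\beta_1,\dots,\beta_n)A_T^*$, and (1) gives $\gamma\in(\beta_1,\dots,\beta_n)$.

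**Sharpness.** Let $n\ge3$ and $p\mid e$. Every form divisible by $X_1$ is singular. So the $T$-equivariant class of this linear subspace lies in $IA_T^*$. That class is
$$\prod_{m_2+\dots+m_n=d}(h-m_2x_2-\dots-m_nx_n).$$
Map $A_T^*$ to $\mathbb F_p$ by $h,x_1\mapsto0$ and $x_2,\dots,x_n\mapsto1$. Each factor goes to $-1$, while each $\alpha_i$ goes to $0$. So the $\alpha_i$ do not generate $I_{(p)}$. ∎

When $e$ is a power of $\ell$, the forms used above are the classical Frobenius-sesquilinear forms. The computation on $\mathrm{GL}_n$ is then close to Brokemper's computation for Frobenius-twisted conjugation [Br]. Restricting to the torus is what allows arbitrary $e$.

## 4. Proof of Theorem B

Let $n=3$. The partial derivatives of a nonsingular form are a regular sequence, and the quotient by them vanishes in degrees greater than $3e-3$. The degree $3e+1$ part of their Koszul complex is therefore an exact complex of equivariant vector bundles on $U$. Its class is $\mathcal K$, so
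$$\delta_r\in I\qquad\text{for all }r\ge1 .$$

By Theorem A, it remains to work locally at a prime $p\mid e$. Put $v=v_p(e)$ and $\Lambda=\mathbb Z_{(p)}$. By Lemma 3 we may set $h=0$, so that $\bar c_i=c_i$. Up to units, the $\alpha_i$ then become
$$e^2c_1,\qquad ec_2,\qquad c_3 .$$

Restrict to $\mathrm{GL}_2\subset\mathrm{GL}_3$, so that $E=V\oplus 1$. Since $c_3\in I^0$, Lemma 1 gives
$$\Lambda[c_1,c_2,c_3]/I^0=\Lambda[c_1,c_2]/\bar I,\qquad \bar I=I_{\mathrm{GL}_2}(U)_{(p)} .$$

Let $X,Y$ be coordinates on $V$, and let $Z$ be the invariant third coordinate. Let $a,b$ be the Chern roots of $V^\vee$, and put $\tau=b-a$. We first determine the image of $\bar I$ in the ring
$$C=(\mathbb Z/p^v)[c_1,c_2]\ \subset\ C_T=(\mathbb Z/p^v)[a,b].$$
Define
$$P(t)=\prod_{i=0}^{e-1}(t+i\tau)\in C_T[t].$$
Let $J_T\subset C_T$ be the homogeneous ideal generated by the coefficients of $P(t+a)-P(t)$, and let $J=J_T\cap C$. Steps 1–3 show that the image of $\bar I$ is $J$.

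### Step 1. The classes $\delta_r$ generate $J$

Let $\lambda,\mu$ be the characters by which the torus acts on $X,Y$. The character of $\mathcal K$ is the coefficient of $s^{3e+1}$ in
$$\frac{(1-s^e)(1-\lambda^{-1}s^e)(1-\mu^{-1}s^e)}{(1-s)(1-\lambda s)(1-\mu s)} .$$
Evaluate at $e$-th roots of unity $\lambda,\mu$. Unless $\lambda=\mu\ne1$, this function is a polynomial of degree $3e-3$. If $\lambda=\mu\neq1$, it is such a polynomial plus $e(1-\lambda^{-1})/(1-\lambda s)$. In all cases the coefficient of $s^{3e+1}$ equals
$$(\lambda-1)\sum_{i=0}^{e-1}(\mu/\lambda)^i .$$
This determines the weights of $\mathcal K$ modulo $e$, with their multiplicities. Hence, with coefficients in $\mathbb Z/p^v$,
$$c(\mathcal K)=P(1+a)/P(1).$$
So the $\delta_r$ generate $J_T$. By (1), they generate $J$ in $C$.

### Step 2. Degeneration to binary forms

Put $V_m=\mathrm{Sym}^mV^\vee$ and $M=V_e\oplus V_d$. Let $M^\circ\subset M$ be the open set of pairs $(g,k)$ such that $g$ has $e$ distinct zeros and $k$ vanishes at none of them.

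**Lemma 4.** $I_{\mathrm{GL}_2}(U)\subset I_{\mathrm{GL}_2}(M^\circ)$.

*Proof.* Let $\mathcal O$ be the local ring of the affine line at the origin, with coordinate $\epsilon$. For $(g,k)\in M_{\mathcal O}$ put
$$f=Z^d+Z\,g(X,Y)+\epsilon\,k(X,Y).$$
Let $\Sigma\subset\mathbb P^2\times M_{\mathcal O}$ be the invariant closed subscheme defined by
$$Zg_X+\epsilon k_X=0,\quad Zg_Y+\epsilon k_Y=0,\quad dZ^e+g=0,\quad g_Xk_Y-g_Yk_X=0,$$
where subscripts denote partial derivatives. Let $\mathcal U\subset M_{\mathcal O}$ be the complement of the image of $\Sigma$.

The first three equations say that the gradient of $f$ vanishes. When $\epsilon\ne0$, the first two imply the fourth. So $(g,k)\mapsto f$ maps the generic fibre of $\mathcal U$ equivariantly to $U$.

Now take a geometric point of $\Sigma$ with $\epsilon=0$, and suppose $(g,k)\in M^\circ$. If $Z\neq0$, then $g_X=g_Y=0$ at the point. Euler's formula gives $g=0$ there, contradicting the third equation.

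So $Z=0$, and $[X:Y]$ is a zero of $g$. This zero is simple, so $\nabla g\ne0$ there. By the fourth equation, $\nabla k$ is a multiple of $\nabla g$ at this point. Euler's formula now gives $k=0$ there, a contradiction.

Thus the special fibre of $\mathcal U$ contains $M^\circ$, and Lemma 2 applies. ∎

### Step 3. The relations on $M^\circ$

**Lemma 5.** *The image of $I_{\mathrm{GL}_2}(M^\circ)$ in $C$ is contained in $J$.*

*Proof.* We use an envelope by common factors, of the kind used in [V, EF2, CF]. The reduction to fundamental classes parallels that of Cavalieri and Fulghesu [CF].

Let $M_0\subset M$ be the locus where $g$ has a multiple zero or is zero. For $1\le r\le e$ let
$$\widetilde M_r=\{([D],g,k)\in\mathbb P(V_r)\times M:\ D\mid g,\ D\mid k\}.$$
This is a vector bundle over $\mathbb P(V_r)$. Greatest common divisors are defined over the field of coefficients. So the proper map
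$$M_0\sqcup\widetilde M_1\sqcup\dots\sqcup\widetilde M_e\to M\setminus M^\circ$$
is surjective on points over every field. The same holds for the mixed spaces, because $\mathrm{GL}_2$-torsors are Zariski locally trivial. Hence $I_{\mathrm{GL}_2}(M^\circ)$ is generated by pushforwards from these varieties. We examine them in turn.

*(a) Classes from $M_0$.* These form the ideal of relations for nonsingular binary forms of degree $e$, with $h=0$. For $e\ge3$, Theorem A places this ideal inside $(ec_1,\,e(e-2)c_2)$. For $e=2$ it is $(2c_1)$ by [P, EF1]. In both cases it maps to zero in $C$.

*(b) Classes from $\widetilde M_1$.* Identify $\mathbb P(V_1)$ with $\mathbb P(V)$, and let $\zeta=c_1(\mathcal O_{\mathbb P(V)}(1))$. Then $\widetilde M_1$ is the kernel of the evaluation map onto $\mathcal O(e)\oplus\mathcal O(d)$. Its class in $\mathbb P(V)\times M$ is therefore $ed\,\zeta^2$. Every class on $\widetilde M_1$ comes from $\mathbb P(V)$. So all these pushforwards are divisible by $e$ and vanish in $C$.

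*(c) Positive powers of the hyperplane class.* The $A^*_{\mathrm{GL}_2}$-module $A^*_{\mathrm{GL}_2}(\widetilde M_r)$ is generated by the powers of $\xi=c_1(\mathcal O_{\mathbb P(V_r)}(1))$. The universal divisor $\mathcal D\subset\mathbb P(V)\times\mathbb P(V_r)$ has class $\xi+r\zeta$. Since $\zeta^2+c_1\zeta+c_2=0$, the class $(\zeta+c_1)|_{\mathcal D}$ pushes forward to $\xi$.

For $j\geq1$, the class $\xi^j$ is therefore a pushforward from $\widetilde M_r\times_{\mathbb P(V_r)}\mathcal D$. The map from this variety to $M$ factors through $\widetilde M_1$, so these classes are covered by (b).

*(d) Fundamental classes.* The variety $\widetilde M_r$ maps birationally onto a subvariety $M_r\subset M$ of codimension $r$. As a set, $M_r$ is the locus where the subresultant map
$$V_{e-r}\oplus V_{d-r}\to V_{e+d-r},\qquad (g',k')\mapsto g'k-k'g$$
fails to be injective. The expected codimension of this degeneracy locus is also $r$.

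A general point of $M_r$ is $(Dg_1,Dk_1)$ with $g_1,k_1$ coprime. There the kernel is spanned by $(g_1,k_1)$. The derivative of the map on this kernel is
$$M\to V_{e+d-r},\qquad(\dot g,\dot k)\mapsto g_1\dot k-k_1\dot g.$$
It is surjective, because the ideal $(g_1,k_1)$ contains all forms of degree at least $e+d-2r-1$. So the degeneracy scheme is generically reduced. The Thom–Porteous formula [F, Theorem 14.4] gives
$$[M_r]=c_r(V_{e+d-r}-V_{d-r}-V_{e-r}).$$

The Chern roots of $V_m$ are $ma+i\tau$ for $0\le i\le m$. Since $e=0$ and $d=1$ in $C_T$, we obtain
$$c(V_{e+d-r}-V_{d-r}-V_{e-r})=\frac{P(1-ra+a)}{P(1-ra)}\prod_{i=e-r+1}^{e-1}(1-ra+i\tau).$$
Modulo $J_T$ the fraction equals $1$. The remaining product has only $r-1$ factors, so it has no term of degree $r$. Hence $[M_r]$ maps into $J_T\cap C=J$. ∎

By Step 1 and Lemmas 4 and 5,
$$\text{the image of }\bar I\text{ in }C\text{ is exactly }J.\tag{2}$$

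### Step 4. Computation of $J$

For $1\le j\le v$ put $\rho_j=p^{v-j}\theta^{p^{j-1}}$. This class has degree $p^j$.

**Lemma 6.** $J=(\rho_1,\dots,\rho_v)$.

*Proof.* Put
$$P_m(t)=\prod_{i=0}^{p^m-1}(t+i\tau)\in\mathbb Z[\tau,t],\qquad u(t)=t^p-\tau^{p-1}t,\qquad N=p^{v-1}.$$
In $C_T[t]$ we have $P=P_v^{e'}$, where $e'=e/p^v$. Over a ring in which $e'$ is invertible, a monic polynomial is determined by its $e'$-th power. So $J_T$ is also generated by the coefficients of $P_v(t+a)-P_v(t)$.

We need a variant of Bauer's congruence. We have $P_1\equiv u \pmod p$ and $P_{m+1}\equiv P_m^p\pmod{p^m}$. For $i\geq 1$, a congruence modulo $p^i$ gives a congruence of $p$-th powers modulo $p^{i+1}$. By induction,
$$P_v=u^N+N\Gamma\qquad\text{with }\Gamma\in\mathbb Z[\tau,t],\quad \deg_t\Gamma<pN .$$

Both $P_v$ and $u^N$ are invariant modulo $pN$ under $t\mapsto t+\tau$. So $\Gamma$ is invariant modulo $p$. Expand $\Gamma \bmod p$ in powers of $u$, with coefficients of $t$-degree less than $p$. By uniqueness of the expansion, each coefficient is invariant, and hence independent of $t$. Thus $\Gamma\equiv\Gamma_0(u)\pmod p$ for a polynomial $\Gamma_0$ over $\mathbb Z[\tau]$ of degree at most $N-1$.

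Modulo $p$ we have $u(t+a)\equiv u(t)+u(a)$ and
$$\tau\,u(a)\equiv a^pb-ab^p=-\tau\,c_2s_{p-2}.$$
So $u(t+a)\equiv u(t)-\theta\pmod p$. In $C_T[t]$ this gives
$$P_v(t+a)-P_v(t)=(u-\theta)^N-u^N+N\big(\Gamma_0(u-\theta)-\Gamma_0(u)\big).$$

Since $u$ is monic in $t$, the coefficients of the right side as a polynomial in $u$ also generate $J_T$. The coefficient of $u^{N-1}$ is $-N\theta$, and the last summand is divisible by $N\theta$. Therefore $J_T$ is generated by the elements $\binom Ni\theta^i$ for $1\le i\le N$.

Finally, $v_p\binom Ni=v-1-v_p(i)$, so $J_T$ is generated by the $\rho_j$. Apply (1). ∎

### Step 5. Lifting from $C$

Let $B=\Lambda[c_1,c_2]/(e^2c_1,ec_2)$, and let $\mathfrak i\subset B$ be the image of $\bar I$. The ring we want is $B/\mathfrak i$.

The form $Z^d+ZY^e+YX^e$ is nonsingular. It is fixed by $\mu_{e^2}$ acting on $V$ with weights $(1,-e)$. Restriction to this group gives a homomorphism killing $\mathfrak i$:
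$$\phi:B\to\Lambda[z]/(e^2z),\qquad c_1\mapsto(1-e)z,\quad c_2\mapsto-ez^2 .$$
In degree $r>0$, the kernel of $B\to C$ is spanned by $ec_1^r$, and $\phi$ is injective on it. So an element of $B$ of positive degree is determined by its image in $C$ together with its image under $\phi$.

By (2), the map $\mathfrak i\to J$ is therefore bijective. In particular, elements of $\mathfrak i$ generate $\mathfrak i$ as soon as their images generate $J$.

*The explicit presentation.* We have $\phi(c_2+ec_1^2)=e^2(e-2)z^2=0$, so $\phi(\rho_j)=0$. Thus $\rho_j\in B$ coincides with the element of $\mathfrak i$ having the same image in $C$. By Lemma 6, $\mathfrak i=(\rho_1,\dots,\rho_v)$. With Lemma 3, this proves the second presentation in Theorem B.

*The global presentation.* The ideal $J$ is generated by the $\delta_r$, one in each degree. By Lemma 6 it is also generated in degrees $p,p^2,\dots,p^v$. So for any other $r$, the image of $\delta_r$ lies in the ideal generated by the $\delta_i$ with $i<r$. Hence $\delta_p,\dots,\delta_{p^v}$ generate $J$, and therefore $\mathfrak i$. By Lemma 3, these classes and the $\alpha_i$ generate $I_{(p)}$. The first presentation in Theorem B now holds locally at every prime, so it holds over $\mathbb Z$.

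*Minimality.* The $\alpha_i$ vanish in $C$. If $\delta_{p^j}$ could be omitted, then $\rho_j$ would lie in the ideal generated by the elements of $J$ of smaller degree. By Lemma 6, all of these are divisible by $p^{v-j+1}$ in $C$. But $\rho_j$ is not, because $\theta\not\equiv0\pmod p$. ∎

**Comparison with the known cases.** Set $h=c_3=0$. For $d=3$, the extra relation of [FV] becomes $9c_2+18c_1^2=9\theta$. For $d=4$, the extra relation of [DFV] becomes $-96c_1^3-128c_1c_2$, which equals $-\theta$ modulo $(9c_1,3c_2)$. Both agree with Theorem B.

## 5. The quotients by $\mathrm{PGL}_n$

Suppose $\gcd(n,d)=1$, and choose integers $m,m'$ with $mn+m'd=1$. The central subgroup $\{(z,z^d)\}\cong\mathbb G_m$ of $G$ acts trivially on $U$, and $\mathcal M_{n,d}=[U/(G/\mathbb G_m)]$. The character $(\det E)^m\otimes L^{m'}$ splits off this subgroup. Hence $\mathcal X_{n,d}\cong\mathcal M_{n,d}\times B\mathbb G_m$, and
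$$A^*(\mathcal X_{n,d})=A^*(\mathcal M_{n,d})[\eta],\qquad \eta=mc_1+m'h.\tag{3}$$

Since $\beta_1=nh-dc_1$, we have $(\beta_1,\eta)=(c_1,h)$. Theorem A gives
$$A^*(\mathcal M_{n,d})[1/e]\cong\mathbb Z[1/e][c_2,\dots,c_n]\big/\big(((1-d)^i-1)\,c_i\big)_{2\le i\le n}.\tag{4}$$
For $p\mid e$ we have $\eta=m\bar c_1+h/d$. Lemma 3 gives
$$A^*(\mathcal M_{n,d})_{(p)}\cong\mathbb Z_{(p)}[c_1,\dots,c_n]/I^0.\tag{5}$$

The positive-degree part of $A^*(\mathcal M_{n,d})$ is torsion. It is the direct sum of its primary parts, which annihilate one another. So (4) and (5) determine the graded ring.

With Theorem B, this computes $A^*(\mathcal M_{3,d})$ whenever $3\nmid d$. For example, for plane quintics,
$$A^*(\mathcal M_{3,5})\cong\mathbb Z[u_1,u_2,u_3]/(16u_1,\ 30u_2,\ 65u_3,\ 15u_2^2),\qquad\deg u_i=i .$$

## 6. Proof of Theorem C

Let $n=4$ and $d=3$. By (4), after inverting $2$ the ring $A^*(\mathcal M_{4,3})$ becomes $\mathbb Z[1/2][c_2,c_3,c_4]/(3c_2,9c_3,15c_4)$. Put $w=c_2-2c_1^2$. By (3) and (5), it suffices to prove that, at $p=2$,
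$$I^0=(8c_1,\ 4w,\ 2c_3,\ c_4,\ 2c_1w,\ c_1c_3).\tag{6}$$
The $\alpha_i$ give the first four of these relations.

### Two relations from lines

Let $S$ and $Q$ be the tautological subbundle and quotient bundle on $\mathrm{Gr}(2,E)$. The locus $\{f|_S=0\}\subset \mathrm{Gr}(2,E)\times U$ has class $c_4(\mathrm{Sym}^3S^\vee)$.

On this locus, differentiation of $f$ gives a map $Q\to\mathrm{Sym}^2S^\vee$. It is injective at every point. Otherwise the restrictions of all partial derivatives to the line would be multiples of one quadratic form, and they would have a common zero. So the cokernel is a line bundle, and $\Psi=c_2(\mathrm{Sym}^2S^\vee-Q)$ vanishes on this locus.

Write $\omega_\lambda$ and $s_\lambda$ for the Schur polynomials in the Chern roots of $S^\vee$ and $E^\vee$ respectively. Then
$$c_4(\mathrm{Sym}^3S^\vee)=9(2\omega_{31}+3\omega_{22}),\qquad \Psi=4\omega_{11}-\omega_2+2s_1\omega_1+s_2 .$$
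Let $\pi_*$ be integration over the Grassmannian, and put $\Phi(\gamma)=\pi_*\big((2\omega_{31}+3\omega_{22})\gamma\big)$. We have shown that $\Phi(\Psi\gamma)\in I^0$ for every $\gamma$.

Torus localization and the bialternant formula give $\pi_*\omega_{i,j}=s_{i-2,j-2}$ for $j\ge2$, and $\pi_*\omega_{i,j}=0$ for $j<2$. Pieri's rule then gives:

| $\gamma$ | $\omega_1$ | $\omega_2$ | $\omega_{11}$ | $\omega_3$ | $\omega_{21}$ |
|---|---|---|---|---|---|
| $\Phi(\gamma)$ | $5s_1$ | $5s_2+2s_{11}$ | $2s_2+3s_{11}$ | $5s_3+2s_{21}$ | $2s_3+5s_{21}$ |

Since $\Psi\omega_1=3\omega_{21}-\omega_3+2s_1(\omega_2+\omega_{11})+s_2\omega_1$, we get
$$\Phi(\Psi\omega_1)=20s_3+42s_{21}+10s_{111}=-(20c_1^3+2c_1c_2-12c_3).$$
Modulo $(8c_1,2c_3)$ this equals $-2c_1w$. Hence $2c_1w\in I^0$.

In degree 4 we only need a computation modulo 2:
$$\Phi(\Psi\omega_{11})\equiv\pi_*\big(\omega_{33}(\omega_2+s_2)\big)=s_{31}+s_2s_{11}\equiv s_{211}=c_1c_3-c_4 .\tag{7}$$

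### There are no other relations

We use detection on abelian subgroups, in the manner of Quillen. Let
$$B'=\mathbb Z_{(2)}[c_1,w,c_3]/(8c_1,4w,2c_3,2c_1w),$$
and let $\mathfrak i'\subset B'$ be the image of $I^0$ under $c_4\mapsto0$.

Over the algebraic closure, each of the four groups below fixes a nonsingular cubic form. The first fixes $X_1^2X_2+X_2^2X_3+X_3^2X_4+X_4^3$. The others permute the variables of the Fermat cubic. We use $A^*_{\mu_m}=\mathbb Z[z]/(mz)$ and $A^*_{\mu_2\times\mu_2}=\mathbb Z[y,z]/(2y,2z)$.

| group | weights on $E$ | $c_1$ | $w$ | $c_3$ |
|---|---|---|---|---|
| $\mu_8$ | $z,-2z,4z,0$ | $3z$ | $0$ | $0$ |
| $\langle(1234)\rangle$ | $0,z,2z,3z$ | $2z$ | $-z^2$ | $2z^3$ |
| $\langle(12)(34),(13)(24)\rangle$ | $0,y,z,y+z$ | $0$ | $y^2+yz+z^2$ | $yz(y+z)$ |
| $\langle(12),(34)\rangle$ | $0,0,y,z$ | $y+z$ | $yz$ | $0$ |

Let $\gamma\in\mathfrak i'$ be homogeneous of degree $r>0$. It restricts to zero on all four groups, and so does $c_1c_3$.

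In each of the last two rows, the two nonzero classes are algebraically independent over $\mathbb F_2$. So the image of $\gamma$ in $B'/2B'=\mathbb F_2[c_1,w,c_3]$ is divisible by both $c_1$ and $c_3$. After subtracting a multiple of $c_1c_3$ from $\gamma$, we obtain an element of $2B'$ that restricts to zero on all four groups.

This element has the form $2\lambda c_1^r+2\mu w^{r/2}$ with $\lambda,\mu\in\mathbb Z_{(2)}$, where the second term occurs only for even $r$. The first row gives $8\mid2\lambda$. The second row then gives $4\mid2\mu$. So the element is zero in $B'$.

Thus $\mathfrak i'\subset(c_1c_3)$. By (7), $\mathfrak i'$ contains an element of degree 4 that is nonzero modulo 2. That element must be a unit multiple of $c_1c_3$. This proves (6), and hence Theorem C. ∎

## References

[Bi] E. Bishop, *The integral Chow rings of $\mathcal A_3$ and $\mathcal M_3$*, arXiv:2611.06014.

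[Br] D. Brokemper, *On the Chow ring of the classifying space of some Chevalley groups*, arXiv:1611.07735.

[CF] R. Cavalieri and D. Fulghesu, *The integral Chow ring of $\mathcal M_0(\mathbb P^r,d)$, for $d$ odd*, Compos. Math. 159 (2023), 184–206.

[CUY] A. Cela, A. Urundolil Kumaran and X. Yan, *The Chow ring of the stack of plane nodal curves*, with an appendix by A. Aumonier, arXiv:2405.11943.

[DL] A. Di Lorenzo, *Intersection theory on moduli of smooth complete intersections*, arXiv:2201.06024.

[DFV] A. Di Lorenzo, D. Fulghesu and A. Vistoli, *The integral Chow ring of the stack of smooth non-hyperelliptic curves of genus three*, arXiv:2004.00052.

[EF1] D. Edidin and D. Fulghesu, *The integral Chow ring of the stack of at most 1-nodal rational curves*, arXiv:math/0605241.

[EF2] D. Edidin and D. Fulghesu, *The integral Chow ring of the stack of hyperelliptic curves of even genus*, Math. Res. Lett. 16 (2009), 27–40.

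[EG] D. Edidin and W. Graham, *Equivariant intersection theory*, Invent. Math. 131 (1998), 595–634.

[FV] D. Fulghesu and A. Vistoli, *The Chow ring of the stack of smooth plane cubics*, Michigan Math. J. 67 (2018), 3–29.

[F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[P] R. Pandharipande, *Equivariant Chow rings of $O(k)$, $SO(2k+1)$, and $SO(4)$*, J. Reine Angew. Math. 496 (1998), 131–148.

[V] A. Vistoli, *The Chow ring of $\mathcal M_2$*, Invent. Math. 131 (1998), 635–644.
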